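\documentclass[letterpaper,10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\longthmtitle}[1]{\mbox{}\textit{(#1).}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Abar}{\bar{A}}
\newcommand{\abar}{\bar{a}}
\newcommand{\Mbar}{\bar{M}}
\newcommand{\xhat}{\hat{x}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\NP}{\mathcal{T}_{\mathcal{N}}}
\newcommand{\ETP}{\mathcal{T}_{\mathcal{E}}}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\tr}{tr}
\allowdisplaybreaks

\begin{document}

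\title{Sharp conditions for event-triggered second-moment
  stabilization under packet drops}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  This paper determines how small an ultimate bound $B$ can be
  guaranteed, at a prescribed exponential rate, for the second moment
  of a noisy linear plant whose sensor transmits over an erasure
  channel. We replace the two conditions proposed by Tallapragada,
  Franceschetti, and Cort\'es with one weaker inequality. Under it, a
  new event-triggered policy meets the objective in any dimension and
  for every noise law with the given covariance. For scalar plants and
  a class of vector plants, the inequality is also necessary for any
  policy to do so, and this characterization extends to correlated
  drops. A new policy is needed because, as we show by example, the
  earlier one can violate the objective under its stated hypotheses.
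  We also find the reciprocal of the least possible transmission
  fraction, up to an additive constant as $B\to\infty$, for every
  nondegenerate noise law, and show that our policy attains it.
\end{abstract}

\section{Introduction}

A sensor that closes a feedback loop over a lossy link can save
energy and bandwidth by staying silent, at the price of a larger plant
state. When the second moment of the state must stay below a given
envelope at every time step, two questions arise: which envelopes can
be enforced, and how rarely can the sensor transmit while enforcing
them? This paper addresses both for envelopes that decay exponentially
to an ultimate bound.

\subsubsection*{Literature review}

Control over erasure channels is surveyed in~\cite{Schenato}, and
event-triggering for stochastic systems goes back at least
to~\cite{Astrom}. Much of the later work optimizes a cost summed or
averaged over time. For remote estimation of a scalar source with
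symmetric unimodal noise, thresholds on the error are
optimal~\cite{Lipsa,Chakravorty}. Schedules that use acknowledgments
but not the realized noise are studied in~\cite{Mo,Leong}, where one
is led to wait after each reception and then transmit until the next.
The effect of the law of the inter-transmission times on a quadratic
cost is examined in~\cite{Etcibasi}. Rollout designs improve on a
periodic base policy~\cite{Antunes,Nishida}. Criteria of this type do
not enforce a prescribed bound at each time step.

The closest work is that of Tallapragada, Franceschetti, and
Cort\'es~\cite{TFC}, who introduced the objective
$\E[x_k^2]\le\max\{c^{2k}x_0^2,B\}$ and a two-step design for it.
Their main theorem concerns scalar plants and assumes two lower bounds
on $B$, written $B>B^*$ and $\Gc(D)<0$. Their vector extension
replaces the scalar gains by matrix norms, and leaves open the problem
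of bounding the transmission fraction. Bose and Tallapragada carried
the scalar design over to Markov~\cite{BT19} and action-dependent
Markov~\cite{BT21} channels. The analysis in~\cite{TFC} passes through
an auxiliary online objective, and the preprint of~\cite{BT21} imports
the same reduction. We know of no earlier characterization of the
values of $B$ for which the original objective can be met.

\subsubsection*{Statement of contributions}

Our first contribution is a family of explicit constants $B_D$,
$D\ge1$, and an event-triggered policy that meets the objective
whenever $B\ge B_D$. This holds in every dimension, with the spectral
radius of the plant in place of its norm. The condition $B>B^*$ is not
needed, and $\Gc(D)<0$ alone implies $B>(1+(1-p)(1-c^2)/p)B_D$, where
$p$ is the reception probability. Our second contribution is a
converse. For scalar plants and a class of vector plants, if $B<B_1$,
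then there are a noise law with the given covariance and an initial
state for which every policy fails. Our third contribution concerns
efficiency. The transmission fraction of our policy is at most
$1/(1+(D-1)p)$, for vector plants as well. For every nondegenerate
noise law, the least fraction $\Fc^{\rm opt}$ among all policies that
meet the objective satisfies
\begin{equation*}
  \frac{1}{p\,\Fc^{\rm opt}}
  =\frac{\log B+(3-2\nu)\log\log B}{2\log\rho}+O(1),
  \qquad B\to\infty,
\end{equation*}
where $\rho$ is the spectral radius of the plant and $\nu$ is the size
of its largest dominant Jordan block. Our policy attains this
expansion. Our fourth contribution extends the sharp condition to
correlated drops, and its sufficiency part to action-dependent Markov
channels. Along the way, we show that the reduction to the online
objective in~\cite{TFC} is invalid.

Several ingredients are borrowed. The model, and the idea of deriving
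a trigger from a nominal policy, come from~\cite{TFC}. Our nominal
policy is a waiting schedule of the type found in~\cite{Mo,Leong},
started in the stationary regime of renewal theory~\cite{Feller}.
Comparing two policies one decision at a time is the standard rollout
or performance-difference argument~\cite{Antunes,Kakade}, which we
apply to all time steps at once. Lemma~\ref{lem:smallball} uses the
classical symmetrization method for concentration
functions~\cite{Rogozin}.

\subsubsection*{Notation}

We write $\norm{\cdot}$ for the Euclidean norm and its induced matrix
norm, and $\rho(\cdot)$ for the spectral radius. We set
$s\wedge t=\min\{s,t\}$, $(s)_+=\max\{s,0\}$, and $0^0=1$. The letter
$C$ denotes finite constants that may change between occurrences and
do not depend on time indices or on $B$. Results of~\cite{TFC} are
numbered as in its arXiv version.

\section{Problem statement}\label{sec:problem}

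This section recalls the model of~\cite{TFC}, directly in vector form,
and defines what it means for an ultimate bound to be achievable.

\subsubsection*{Plant, sensor, and actuator}

The state $x_k\in\real^n$ starts from a given $x_0$ and obeys
\begin{equation*}
  x_{k+1}=Ax_k+Qu_k+v_k,\qquad u_k=L\xhat_k^+ ,
\end{equation*}
where $\xhat_k^+$ is the estimate held by the controller. The noise
$v_k$ is i.i.d.\ with mean zero and covariance $\Sigma$, and
$M\triangleq\tr\Sigma>0$. We call any such noise law
\emph{admissible}. The gain $L$ is fixed and $\Abar\triangleq A+QL$.

\subsubsection*{Communication channel}

At time $k\ge1$ the sensor sends $x_k$ ($t_k=1$) or is silent
($t_k=0$). The reception indicator is $r_k=t_k\xi_k$, where the
$\xi_k$ are i.i.d.\ Bernoulli variables with mean $p\in(0,1]$,
independent of the noise. We put $q\triangleq1-p$, $r_0\triangleq1$,
and $R_k\triangleq\max\{i<k:r_i=1\}$. Receptions are acknowledged. A
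\emph{policy} selects $t_k$ from $x_0,\dots,x_k$, the past values of
$t$ and $r$, and private randomness independent of $(v,\xi)$.

\subsubsection*{System evolution}

The estimate is $\xhat_k^+=x_k$ if $r_k=1$, and otherwise equals
$\xhat_k\triangleq\Abar\xhat_{k-1}^+$. With
$e_k\triangleq x_k-\xhat_k$ and $e_k^+\triangleq x_k-\xhat_k^+$, this
gives
\begin{equation}\label{eq:evolution}
  \xhat_k^+=\xhat_k+r_ke_k,\quad e_k^+=(1-r_k)e_k,\quad
  \xhat_{k+1}=\Abar\xhat_k^+,\quad e_{k+1}=Ae_k^++v_k ,
\end{equation}
starting from $\xhat_0^+=x_0$ and $e_0^+=0$.

\subsubsection*{Control objective}

Given $c\in(0,1)$ and $B\ge0$, the requirement is
\begin{equation}\label{eq:objective}
  \E\norm{x_k}^2\le b_k\triangleq\max\{c^{2k}\norm{x_0}^2,B\}
  \qquad\text{for all }k\ge1 .
\end{equation}
We call $B$ \emph{achievable} if, for every admissible noise law and
every $x_0$, some policy satisfies~\eqref{eq:objective}. The policy
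may depend on both. A sufficient condition that involves the noise
only through $\Sigma$ and does not restrict $x_0$, like those proposed
in~\cite{TFC}, can only certify achievable bounds. Communication is
measured by the \emph{transmission fraction}
\begin{equation*}
  \Fc\triangleq\limsup_{K\to\infty}\frac1K\sum_{k=1}^K\E[t_k].
\end{equation*}

\subsubsection*{Standing assumptions}

Let $a\triangleq\norm{A}$, $\abar\triangleq\norm{\Abar}$, and
$\rho\triangleq\rho(A)$. We assume
\begin{equation*}
  \rho>1,\qquad \abar<c,\qquad q\rho^2<1 .
\end{equation*}
For $n=1$ these are the assumptions of~\cite{TFC}.
Remark~\ref{rem:standing} shows that the last two cannot be relaxed.
We also set
\begin{equation*}
  \theta\triangleq\abar^2/c^2<1,\qquad
  \theta_k\triangleq\norm{\Abar^k}^2/c^{2k}\le\theta^k .
\end{equation*}

\section{Event-triggered transmission policy}\label{sec:design}

We first explain why we work with~\eqref{eq:objective} directly, and
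then construct the policy.

\subsection{Limitations of the online control objective}

For a scalar plant, let
$h_k=x_k^2-\max\{c^{2(k-R_k)}x_{R_k}^2,B\}$. The online objective
of~\cite{TFC} is
\begin{equation}\label{eq:online}
  \E[h_k\mid R_k,x_{R_k}]\le0\qquad\text{for all }k\ge1 .
\end{equation}
Theorem~V.1 of~\cite{TFC} asserts~\eqref{eq:online} for a policy with
an integer parameter $D$, provided that $B$ exceeds a constant $B^*$
and
\begin{equation}\label{eq:old}
  \Gc(D)\triangleq\big(g_D(\abar^2)-g_D(c^2)\big)\frac{B}{c^{2D}}
  +\Mbar\Big(g_D(a^2)-\frac1p\Big)<0 .
\end{equation}
Here $g_D(b)=b^D/(1-qb)$, $\Mbar=M/(a^2-1)$, and $qa^2<1$. Lemma~III.1
of~\cite{TFC} is then used to pass from~\eqref{eq:online}
to~\eqref{eq:objective}. The difficulty with this step is that
$\E\max\{X,B\}$ can exceed $\max\{\E X,B\}$.

\begin{proposition}\longthmtitle{The online objective does not imply
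    the control objective}\label{prop:counter}
  Let $n=1$, $A=4$, $\Abar=c^2=1/2$, $p=1$, $B=25$, and $x_0=0$. Let
  the noise be symmetric, with $|v_k|=1$ with probability $56/57$ and
  $|v_k|=20$ otherwise. Then $B>B^*$ and $\Gc(1)<0$. The policy
  of~\cite{TFC} with $D=1$ satisfies~\eqref{eq:online} but
  violates~\eqref{eq:objective}.
\end{proposition}
\begin{proof}
  We have $M=8$ and $\Gc(1)=8-B/2<0$. By~\cite[Lemma~IV.13]{TFC} and
  the discussion after it, $B^*$ is the larger of
  $\Mbar\log(a^2)/\log(c^2/\abar^2)=4\Mbar$ and the largest zero of a
  function of $B$ that here equals $\Mbar(3u^{4/5}-1-2u)$, with
  $u=B/(2\Mbar)$. This function is negative for $u\ge8$, so
  $B^*\le16\Mbar<9$.

  For $p=D=1$, the policy of~\cite{TFC} is silent at $k$ exactly when
  silence makes the conditional mean of $h_{k+1}$ negative. After a
  reception at $k$, that mean is $x_k^2/4+8-\max\{x_k^2/2,25\}<0$.
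  Hence~\eqref{eq:online} holds. At $k=1$ the sensor is silent if and
  only if $16v_0^2+8<25$, that is, $|v_0|=1$. Therefore
  \begin{equation*}
    \E[x_2^2]=8+16\cdot\frac{56}{57}+100\cdot\frac1{57}
    =25+\frac{9}{19}>b_2 . \qedhere
  \end{equation*}
\end{proof}

With packet drops, \eqref{eq:online} may even be impossible to meet.
Take $A=4$, $v_k=\pm1$, $x_0=0$, and $0<q<1/16$. Under any policy, the
event $\{R_k=0\}$ has probability at least $q^{k-1}$, and on it
$|x_k|\ge\frac23\,4^{k-1}$. So~\eqref{eq:online} fails for every $B$,
although we will see that all large $B$ are achievable. We therefore
prove~\eqref{eq:objective} itself, together with an online version of
it that restarts at each reception.

\subsection{Two-step design: nominal and event-triggered policies}

Fix a real number $D\ge1$ and put $m\triangleq D-1+1/p$. Let
$W_1,W_2,\dots$ be i.i.d.\ with values in
$\{\lfloor D\rfloor,\lceil D\rceil\}$ and mean $D$. The sensor runs a
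\emph{clock}
\begin{equation}\label{eq:clock}
  z_{k+1}=
  \begin{cases}
    z_k-1, & z_k>0,\\
    0, & z_k=0,\ \xi_k=0,\\
    W_k-1, & z_k=0,\ \xi_k=1,
  \end{cases}
  \qquad
  \Prob(z_1=j)=
  \begin{cases}
    1/(pm), & j=0,\\
    \Prob(W_1>j)/m, & j\ge1,
  \end{cases}
\end{equation}
where $z_1$, $W$, $\xi$, and $v$ are independent. We call time $k$
\emph{open} if $z_k=0$, and a \emph{tick} if in addition $\xi_k=1$.
The gaps between ticks are independent copies of a variable $\tau$,
the sum of $W_1$ and an independent variable that equals $j\ge0$ with
probability $pq^j$. Thus $\E\tau=m$.

The \emph{nominal policy} $\NP$ transmits at every open time, so its
receptions are the ticks. To describe its performance, define for
$s\ge0$ and $j\in\{0,1,\dots,\infty\}$
\begin{equation*}
  \Phi_s(j)\triangleq\Abar^{(s-j)_+}A^{s\wedge j},\qquad
  \Psi_s(j)\triangleq\Phi_s(j)-\Abar^s,\qquad
  \varphi_s(j)\triangleq\tr\big(\Phi_s(j)\Sigma\Phi_s(j)^T\big).
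\end{equation*}
The matrix $\Phi_s(j)$ gives the effect, after $s$ steps, of a
disturbance that the controller learns of with delay $j$. Let $d$ be a
random variable with
\begin{equation}\label{eq:d}
  \Prob(d=j)=\Prob(\tau>j)/m,\qquad j\ge0 ,
\end{equation}
and define the \emph{critical bound}
\begin{equation}\label{eq:BD}
  B_D\triangleq\sup_{k\ge1}\frac{V_k}{1-\theta_k},\qquad
  V_k\triangleq\sum_{s=0}^{k-1}\E\varphi_s(d).
\end{equation}
For a scalar plant and $D=1$, this reads
\begin{equation}\label{eq:B1}
  B_1=\sup_{k\ge1}\ \frac{M}{1-(\abar/c)^{2k}}\sum_{s=0}^{k-1}
  \Big((qa^2)^s+p\sum_{j=0}^{s-1}(qa^2)^j\,\abar^{2(s-j)}\Big).
\end{equation}

The second step spends the margin $B-B_D$ on canceling nominal
transmissions. We will see that a cancellation in the state
$(x_k,e_k)=(x,e)$ changes the second moment at time $k+s$ by the
quadratic form
\begin{equation}\label{eq:Delta}
  \Delta_s(x,e)\triangleq
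  p\,\E\big[\norm{\Abar^sx+\Psi_s(\tau)e}^2-\norm{\Abar^sx}^2\big].
\end{equation}
Its coefficients are finite sums, because $\Psi_s(\tau)$ depends only
on $\tau\wedge s$. Fix $\lambda$ with
$\max\{\theta,q\rho^2\}<\lambda<1$ and define the \emph{look-ahead
  function}
\begin{equation}\label{eq:G}
  G(x,e)\triangleq\sup_{s\ge1}\lambda^{1-s}\Delta_s(x,e)
  -(1-\lambda)(B-B_D).
\end{equation}
The \emph{event-triggered policy} is
\begin{equation}\label{eq:policy}
  \ETP:\qquad t_k=1\iff z_k=0\ \text{ and }\ G(x_k,e_k)>0 .
\end{equation}
In words, the margin at each future time is shared geometrically among
the earlier decisions, and a transmission is canceled if doing so
stays within all of its shares.

\begin{remark}\longthmtitle{Implementation of the clock}
  A sensor that is silent at an open time does not observe $\xi_k$. It
  uses a private coin of bias $p$ in~\eqref{eq:clock} instead. Since
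  $\xi_k$ has no other effect at such a time, the law of the closed
  loop is unchanged, and we keep writing $\xi_k$. For $D=1$ every time
  is open, and $\ETP$ is a deterministic, time-invariant function of
  $(x_k,e_k)$.
\end{remark}

\section{Analysis of the system evolution under the nominal
  policy}\label{sec:nominal}

This section computes the second moment under $\NP$ and compares $B_D$
with condition~\eqref{eq:old}.

\subsection{Second moment and properties of the critical bound}

\begin{lemma}\longthmtitle{Pathwise form of the state}\label{lem:path}
  Under any policy, let $d_i=\inf\{j\ge0:r_{i+j}=1\}$. For
  $0\le\ell\le k$,
  \begin{equation}\label{eq:path}
    x_k=\Abar^{k-\ell}\xhat_\ell^++\Phi_{k-\ell}(1+d_{\ell+1})e_\ell^+
    +\sum_{i=\ell+1}^k\Phi_{k-i}(d_i)v_{i-1}.
  \end{equation}
\end{lemma}
\begin{proof}
  For a fixed reception sequence, \eqref{eq:evolution} is linear. A
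  vector placed in the component $e$ is multiplied by $A$ at each step
  until a reception moves it to the component $\xhat$. From then on it
  is multiplied by $\Abar$ at each step. The vector $v_{i-1}$ enters
  $e_i$ and is moved at time $i+d_i$, while $e_\ell^+$ is moved at
  time $\ell+1+d_{\ell+1}$. Adding the contributions to
  $x_k=\xhat_k^++e_k^+$ gives~\eqref{eq:path}.
\end{proof}

\begin{lemma}\longthmtitle{Second moment under the nominal
    policy}\label{lem:nominal}
  The clock is stationary. Under $\NP$,
  \begin{equation}\label{eq:nominal}
    \E\norm{x_k}^2=\norm{\Abar^kx_0}^2+V_k
    \le\theta_kc^{2k}\norm{x_0}^2+(1-\theta_k)B_D .
  \end{equation}
\end{lemma}
\begin{proof}
  The law $\pi$ of $z_1$ satisfies the balance equations
  $p\pi_0=\pi_1+p\pi_0\Prob(W_1=1)$ and
  $\pi_j=\pi_{j+1}+p\pi_0\Prob(W_1=j+1)$ for $j\ge1$. So the clock is
  stationary, and under $\NP$ the law of $d_i$ is the same for all
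  $i\ge1$. We have $\Prob(d_i=0)=1/m$ and
  \begin{equation*}
    \Prob(d_{i+1}=j)=\Prob(d_i=j+1)+\Prob(d_i=0)\Prob(\tau=j+1).
  \end{equation*}
  Induction on $j$ shows that this common law is~\eqref{eq:d}. Now
  take $\ell=0$ in~\eqref{eq:path}. The $d_i$ are independent of the
  noise, so all cross terms in $\norm{x_k}^2$ have mean zero. This
  proves the equality. The inequality follows from the definitions of
  $\theta_k$ and $B_D$.
\end{proof}

\begin{lemma}\longthmtitle{Finiteness and continuity}\label{lem:finite}
  The critical bound $B_D$ is finite and continuous in
  $D\in[1,\infty)$. For each $D$ there are $C$ and $\lambda_0<\lambda$
  such that
  \begin{equation}\label{eq:Delta-bound}
    |\Delta_s(x,e)|\le C\lambda_0^s\norm{e}(\norm{x}+\norm{e})
    \qquad\text{for all }s,x,e .
  \end{equation}
\end{lemma}
\begin{proof}
  Choose $\bar q>q$ and $\lambda_0$ with
  $\max\{\abar^2,\bar q\rho^2\}<\lambda_0<\lambda$. If a random delay
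  $J$ satisfies $\Prob(J\ge j)\le C\bar q^{\,j}$, then Gelfand's
  formula gives
  \begin{equation}\label{eq:decay}
    \E\norm{\Phi_s(J)}^2
    \le\sum_{j=0}^s\Prob(J\ge j)\,\abar^{2(s-j)}\norm{A^j}^2
    \le C\lambda_0^s .
  \end{equation}
  Taking $J=\tau$ and expanding the square in~\eqref{eq:Delta}
  yields~\eqref{eq:Delta-bound}. Taking $J=d$ shows that $V_k$ is
  bounded, so $B_D<\infty$. By~\eqref{eq:d}, $mV_k/(1-\theta_k)$ is
  affine in $D$ between two consecutive integers, with endpoint values
  bounded uniformly in $k$. Its supremum $mB_D$ is therefore Lipschitz
  on each such closed interval.
\end{proof}

If $B>B_D$, then~\eqref{eq:Delta-bound} shows that finitely many
values of $s$ decide the sign of $G(x,e)$. It also shows that
$G(x,e)\le0$ whenever $\norm{e}(\norm{x}+\norm{e})$ is small enough.

\subsection{Comparison with the earlier conditions}

\begin{proposition}\longthmtitle{Closed-form estimate of the critical
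    bound}\label{prop:compare}
  Let $D$ be an integer and $qa^2<1$. Then
  \begin{equation*}
    B_D\le\hat B_D\triangleq
    \Mbar\,\frac{p\,g_D(a^2)-1}{1-p\,g_D(\theta)} .
  \end{equation*}
  Moreover, $\Gc(D)<0$ implies $B>\big(1+q(1-c^2)/p\big)\hat B_D$.
\end{proposition}
\begin{proof}
  Put $\psi(s)=\Mbar(a^{2s}-1)$. Since $\E[b^\tau]=p\,g_D(b)$, we have
  $\hat B_D=\E\psi(\tau)/\E[1-\theta^\tau]$. Let
  $y_s=M\,\E[\theta^{(s-d)_+}a^{2(s\wedge d)}]$ and
  $Y_k=\sum_{s<k}y_s$. Then $V_k\le Y_k$, because $\abar^2\le\theta$.
  As $y_{s+1}\ge\theta y_s$, the sequence
  \begin{equation*}
    Y_{k+1}-\theta Y_k=y_0+\sum_{s<k}(y_{s+1}-\theta y_s)
  \end{equation*}
  is nondecreasing, with limit $(1-\theta)Y_\infty$. Induction gives
  $Y_k\le(1-\theta^k)Y_\infty$, and hence
  \begin{equation}\label{eq:Yinf}
    B_D\le Y_\infty=\E\Big[\psi(d)+\frac{Ma^{2d}}{1-\theta}\Big]
    =\frac{\E[\psi(d+1)-\theta\psi(d)]}{1-\theta}.
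  \end{equation}
  The sequence $f(s)=\psi(s)-\hat B_D(1-\theta^s)$ is convex, with
  $f(0)=0$ and $\E f(\tau)=0$. Since $\tau\ge D$, it is nonpositive at
  some $s\ge D$, and thus on $\{0,\dots,D\}$. By~\eqref{eq:d},
  $m\E[f(d+1)-f(d)]=\E f(\tau)=0$. Substituting in~\eqref{eq:Yinf} and
  using $\Prob(\tau\ge s)=\Prob(\tau=s)/p$ for $s\ge D$, we get
  \begin{equation*}
    Y_\infty-\hat B_D=\E f(d+1)
    =\frac1m\sum_{s\ge1}\Prob(\tau\ge s)f(s)
    =\frac1m\Big(\sum_{s=1}^{D-1}f(s)+\frac{\E f(\tau)}{p}\Big)\le0 .
  \end{equation*}

  For the second claim, \eqref{eq:old} can be written as
  $\E\psi(\tau)<B\,\E[c^{2(\tau-D)}(1-\theta^\tau)]$. The factor
  $c^{2(\tau-D)}$ is decreasing in $\tau$, and $1-\theta^\tau$ is
  nondecreasing. By Chebyshev's association inequality, the mean of
  their product is at most the product of their means. It remains to
  note that $1/\E[c^{2(\tau-D)}]=(1-qc^2)/p=1+q(1-c^2)/p$.
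\end{proof}

The factor gained is unbounded over the admissible parameters, as one
sees by letting $p\to0$ and $a\to1$ with $c$ fixed.

\section{Convergence and performance analysis under the
  event-triggered policy}\label{sec:analysis}

We now show that $\ETP$ meets the objective, that its hypothesis
cannot be weakened, and that it uses the channel nearly as little as
possible.

\subsection{Convergence guarantees: a necessary and sufficient
  condition}

The converse applies to plants for which a longer delay never reduces
the effect of a disturbance:
\begin{equation}\label{eq:monotone}
  \norm{\Abar^jAy}\ge\norm{\Abar^{j+1}y}
  \qquad\text{for all }j\ge0,\ y\in\real^n .
\end{equation}
This holds for every scalar plant, and for every $A$ when $\Abar=0$.
It also holds if the least singular value of $A$ is at least $\abar$
and $\Abar$ either commutes with $A$ or is a multiple of an orthogonal
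matrix. The following is our main result.

\begin{theorem}\longthmtitle{The control objective is met under an
    optimal condition}\label{thm:main}
  \begin{itemize}
  \item[(a)] Let $D\ge1$ and $B\ge B_D$. For every admissible noise
    law and every $x_0$, the policy $\ETP$ ensures
    \begin{equation}\label{eq:main}
      \E\norm{x_k}^2\le\theta_kc^{2k}\norm{x_0}^2+(1-\theta_k)B\le b_k
      \qquad\text{for all }k\ge1 .
    \end{equation}
    If $D=1$, then also, given the history up to any reception time
    $S$, the conditional mean of $\norm{x_{S+k}}^2$ is at most
    $\max\{c^{2k}\norm{x_S}^2,B\}$ for all $k\ge1$.
  \item[(b)] If the plant is scalar, or more generally
    satisfies~\eqref{eq:monotone}, then $B$ is achievable if and only
    if $B\ge B_1$.
  \end{itemize}
\end{theorem}
\begin{proof}
  \emph{Claim (a).} For $\ell\ge0$, let $\Tc^\ell$ follow $\ETP$ at
  times $1,\dots,\ell$ and $\NP$ afterwards. Run all these policies on
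  the same variables $(v,\xi,W,z_1)$, so that they share one clock.
  Write $x^\ell$ for the state under $\Tc^\ell$, and $(x,e)$ for the
  state and error under $\ETP$. Then $x^0$ is the nominal trajectory
  and $x_k^{k-1}=x_k$. All these variables are square integrable
  by~\eqref{eq:path}.

  Fix $1\le\ell<k$ and put $s=k-\ell$. Let $\Hc_\ell$ be the sigma
  field generated by $z_1$ and the $v_i,\xi_i,W_i$ with $i<\ell$. It
  contains the cancellation event
  $\Sc_\ell=\{z_\ell=0,\ G(x_\ell,e_\ell)\le0\}$. The policies
  $\Tc^{\ell-1}$ and $\Tc^\ell$ have the same receptions before $\ell$
  and after $\ell$. Their receptions at $\ell$ differ only on
  $\Sc_\ell\cap\{\xi_\ell=1\}$. On that event,
  $(\xhat_\ell^+,e_\ell^+)$ equals $(x_\ell,0)$ under $\Tc^{\ell-1}$
  and $(x_\ell-e_\ell,e_\ell)$ under $\Tc^\ell$.
  Lemma~\ref{lem:path} then gives
  \begin{equation}\label{eq:hybrid}
    x_k^{\ell-1}=\Abar^sx_\ell+\omega,\qquad
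    x_k^{\ell}=\Abar^sx_\ell+\Psi_s(\tau_\ell)e_\ell+\omega ,
  \end{equation}
  where $\tau_\ell$ is the time from $\ell$ to the next tick and
  $\omega=\sum_{i=\ell+1}^k\Phi_{k-i}(d_i)v_{i-1}$.

  The delays in $\omega$ are functions of $(z_1,\xi,W)$. Hence
  $\omega$ has mean zero given $\Hc_\ell$ and $(\xi,W)$. Furthermore,
  given $\Hc_\ell$ and on $\Sc_\ell$, we have $\xi_\ell=1$ with
  probability $p$, and in that case $\tau_\ell$ has the law of $\tau$.
  By~\eqref{eq:Delta} and~\eqref{eq:G},
  \begin{equation}\label{eq:step}
    \E\norm{x_k^\ell}^2-\E\norm{x_k^{\ell-1}}^2
    =\E\big[\mathbf{1}_{\Sc_\ell}\Delta_s(x_\ell,e_\ell)\big]
    \le(1-\lambda)\lambda^{s-1}(B-B_D).
  \end{equation}
  We sum over $\ell=1,\dots,k-1$ and use
  $\theta_k\le\theta^k\le\lambda^{k-1}$ to obtain
  \begin{equation*}
    \E\norm{x_k}^2-\E\norm{x_k^0}^2\le(1-\lambda^{k-1})(B-B_D)
    \le(1-\theta_k)(B-B_D).
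  \end{equation*}
  Adding~\eqref{eq:nominal} proves~\eqref{eq:main}. If $D=1$, the
  policy is time invariant and $e_S^+=0$, so the last assertion
  follows from the strong Markov property.

  \emph{Claim (b).} Sufficiency follows from (a). Let $B<B_1$. With
  $V_k$ computed for $D=1$, choose $k$ such that $V_k>(1-\theta_k)B$.
  Choose $x_0$ along a leading right singular vector of $\Abar^k$,
  with $c^{2k}\norm{x_0}^2=B$. Then $b_k=B$ and
  $\norm{\Abar^kx_0}^2=\theta_kB$.

  For $\epsilon\in(0,1)$, let $v_i=\zeta_i\chi_i/\sqrt\epsilon$, where
  the $\zeta_i$ are Bernoulli with mean $\epsilon$, the $\chi_i$ are
  $N(0,\Sigma)$, and all are independent. This law is admissible.
  Consider any policy. Its delays satisfy
  \begin{equation}\label{eq:dstar}
    d_i\ge d_i^*\triangleq\inf\{j\ge0:\xi_{i+j}=1\},
  \end{equation}
  and $d_i^*$ has the law~\eqref{eq:d} for $D=1$. By
  \eqref{eq:monotone}, $\norm{\Phi_s(j)y}$ is nondecreasing in $j$.

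  If $\zeta_0=\dots=\zeta_{k-1}=0$, then $x_k=\Abar^kx_0$. If
  $\zeta_{i-1}$ is the only nonzero variable among these, which has
  probability $\epsilon(1-\epsilon)^{k-1}$, then~\eqref{eq:path} gives
  \begin{equation*}
    \sqrt\epsilon\,\norm{x_k}\ge X_{i,\epsilon}\triangleq
    \big(\norm{\Phi_{k-i}(d_i^*)\chi_{i-1}}
    -\sqrt\epsilon\,\norm{x_0}\big)_+ .
  \end{equation*}
  These $k+1$ events are disjoint, and $X_{i,\epsilon}$ is independent
  of $\zeta$. Therefore
  \begin{equation*}
    \E\norm{x_k}^2\ge(1-\epsilon)^k\theta_kB
    +(1-\epsilon)^{k-1}\sum_{i=1}^k\E[X_{i,\epsilon}^2].
  \end{equation*}
  The right side does not depend on the policy. By monotone
  convergence, it tends to $\theta_kB+V_k>B$ as $\epsilon\downarrow0$.
  For small $\epsilon$, every policy thus
  violates~\eqref{eq:objective} at time $k$.
\end{proof}

\begin{remark}\longthmtitle{Scope of the converse}\label{rem:scope}
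  Because $\Delta_s$ can be negative, withholding a packet sometimes
  lowers the second moment. Claim (b) therefore does not follow from a
  pathwise comparison with constant transmission. Its proof uses rare,
  large disturbances, for which this advantage vanishes. For one
  particular law, such as the Gaussian, we do not exclude bounds below
  $B_1$. However, $\E\norm{x_1}^2=\norm{\Abar x_0}^2+M$ under every
  policy. So $B\ge M/(1-\theta)$ is necessary for every plant and
  every law if~\eqref{eq:objective} is to hold for all $x_0$.
\end{remark}

\begin{remark}\longthmtitle{Necessity of the standing
    assumptions}\label{rem:standing}
  If $\abar\ge c$, then~\eqref{eq:objective} fails at $k=1$ for a
  suitable large $x_0$. Suppose instead that $q\rho^2\ge1$ and
  $\Sigma\succ0$. Repeat the proof of (b) with $x_0=0$, keeping only
  the outcomes with $d_i^*\ge k-i$. Without using~\eqref{eq:monotone},
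  this shows that an achievable $B$ is at least
  $\sum_{s\ge0}q^s\tr(A^s\Sigma(A^s)^T)=\infty$. Hence, for
  $\Sigma\succ0$, some bound is achievable if and only if $\abar<c$
  and $q\rho^2<1$.
\end{remark}

\subsection{Performance guarantees: the transmission fraction}

\begin{proposition}\longthmtitle{Upper bound on the transmission
    fraction}\label{prop:fraction}
  If $B\ge B_D$, then $\ETP$ satisfies $\Fc\le1/(1+(D-1)p)$. The
  inequality is strict if $B>B_D$ and the support of the noise
  contains the origin.
\end{proposition}
\begin{proof}
  Let $\sigma_k=\Prob(\Sc_k)$. Stationarity of the clock gives
  $\E[t_k]=1/(pm)-\sigma_k$, and $pm=1+(D-1)p$. This proves the bound.

  For large $k$, \eqref{eq:objective} and Markov's inequality give
  $\Prob(\norm{x_k}^2>2mB)\le1/(2m)$. Since
  $\Prob(r_k=1)=1/m-p\sigma_k$, it follows that
  \begin{equation*}
    \Prob(r_k=1,\ \norm{x_k}^2\le2mB)\ge1/(2m)-\sigma_k .
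  \end{equation*}
  Assume the additional hypotheses. By~\eqref{eq:Delta-bound}, if the
  $\lceil D\rceil$ noise samples after such a reception lie in a small
  enough fixed ball, then the transmission at the next open time is
  canceled. This has a fixed probability $\beta>0$, independently of
  the past. Distinct receptions have distinct next open times, so
  \begin{equation*}
    \sum_{k\le K}\sigma_k\ge
    \beta\sum_{k\le K}\Big(\frac1{2m}-\sigma_k\Big)-O(1)
    \qquad\text{as }K\to\infty .
  \end{equation*}
  Hence $\Fc\le1/(pm)-\beta/(2m(1+\beta))$.
\end{proof}

\begin{corollary}\longthmtitle{Improvement of the earlier
    guarantees}\label{cor:improve}
  For every $B>B_1$ there is $D>1$ for which $\ETP$
  satisfies~\eqref{eq:objective} with $\Fc<1$. If $qa^2<1$ and
  $\Gc(N)<0$ for an integer $N\ge1$, then there is $D>N$ for which
  $\ETP$ satisfies~\eqref{eq:objective} with $\Fc<1/(1+(N-1)p)$. Both
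  statements hold in any dimension, for all admissible noise laws and
  all $x_0$.
\end{corollary}
\begin{proof}
  In the second case, $B>B_N$ by Proposition~\ref{prop:compare}. In
  both cases, Lemma~\ref{lem:finite} lets us increase $D$ slightly
  while keeping $B_D\le B$. Apply Theorem~\ref{thm:main}(a) and
  Proposition~\ref{prop:fraction}.
\end{proof}

Under $\Gc(N)<0$, the best bound stated in
\cite[Proposition~V.4]{TFC} is $1/(1+(N-1)p)$, and it concerns scalar
plants only.

To bound the fraction of an arbitrary policy from below, we need to
know that the open-loop error
$U_s\triangleq\sum_{j=0}^{s-1}A^jv_j$ is unlikely to stay small. The
next estimate does not require the noise to have a density.

\begin{lemma}\longthmtitle{Anti-concentration of the open-loop
    error}\label{lem:smallball}
  For each admissible law with $\Sigma\succ0$, there are $C,\alpha>0$
  such that $\Prob(\norm{U_s}\le y)\le C(y/\norm{A^{s-1}})^\alpha$ for
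  all $s\ge1$ and $y\ge1$.
\end{lemma}
\begin{proof}
  Let $\tilde v_j=v_j-v_j'$, where $v'$ is an independent copy of $v$.
  For some $R,\sigma>0$ we have
  $\E[\tilde v_0\tilde v_0^T\mathbf{1}_{\{\norm{\tilde v_0}\le R\}}]
  \succeq2\sigma^2I$. For every unit vector $w$, this implies
  $2\sigma^2\le\sigma^2+R^2\,\Prob(\sigma\le|w^T\tilde v_0|\le R)$.
  So there is $\delta\in(0,1)$ such that
  \begin{equation}\label{eq:delta}
    \Prob(\delta\le|w^T\tilde v_0|\le1/\delta)\ge\delta
    \qquad\text{whenever }\norm{w}=1 .
  \end{equation}
  Put $H=5a/\delta^2$, define $\alpha$ by $H^{-2\alpha}=1-\delta/2$,
  and let $J=\lfloor\log_H(\norm{A^{s-1}}/y)\rfloor$. It suffices to
  prove $\Prob(\norm{U_s}\le y)\le H^{-\alpha J}$, and we may assume
  $J\ge1$.

  Take a unit vector $u$ with $\norm{(A^{s-1})^Tu}=\norm{A^{s-1}}$,
  and set $\beta_j=\norm{(A^j)^Tu}$. Then $\beta_0=1$ and
  $\beta_{j+1}\le a\beta_j$. For $1\le l\le J$, let $j_l\le s-1$ be
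  the first index with $\beta_{j_l}\ge yH^l$. We have
  $\beta_{j_l}<ayH^l$, so these indices are distinct.

  The variables $X_j=u^TA^j\tilde v_j$, $0\le j<s$, are independent
  and symmetric. Call $l$ \emph{good} if
  $\delta\le|X_{j_l}|/\beta_{j_l}\le1/\delta$. By~\eqref{eq:delta},
  the indices are good independently, each with probability at least
  $\delta$. Condition on all the $|X_j|$ and on all signs except those
  of the $X_{j_l}$ with $l$ good. The remaining signs are independent
  and uniform. Two sign patterns whose largest disagreement is at $l$
  give values of $\sum_jX_j$ that differ by at least
  \begin{equation*}
    2\delta yH^l-\frac{2ay}{\delta}\sum_{i=1}^{l-1}H^i
    \ge2yH^l\Big(\delta-\frac{a}{\delta(H-1)}\Big)
    \ge\tfrac32\,\delta yH^l>4y .
  \end{equation*}
  At most one pattern therefore gives $|\sum_jX_j|\le2y$. If $N$
  denotes the number of good indices, then
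  \begin{equation*}
    \Prob(\norm{U_s}\le y)^2\le\Prob\Big(\Big|\sum_jX_j\Big|\le2y\Big)
    \le\E[2^{-N}]\le(1-\delta/2)^J=H^{-2\alpha J}. \qedhere
  \end{equation*}
\end{proof}

\begin{theorem}\longthmtitle{Optimal transmission fraction for large
    ultimate bounds}\label{thm:fraction}
  Let $\nu$ be the size of the largest Jordan block of $A$ with an
  eigenvalue of modulus $\rho$, and put
  \begin{equation*}
    \Lambda(B)\triangleq\frac{\log B+(3-2\nu)\log\log B}{2\log\rho}.
  \end{equation*}
  \begin{itemize}
  \item[(a)] For all large $B$ there is $D$ such that, for every
    admissible law and every $x_0$, the policy $\ETP$
    satisfies~\eqref{eq:objective} and $1/(p\Fc)\ge\Lambda(B)-C$.
  \item[(b)] Fix an admissible law with $\Sigma\succ0$. For all large
    $B$ and every $x_0$, each policy that
    satisfies~\eqref{eq:objective} has $1/(p\Fc)\le\Lambda(B)+C$. Here
    $C$ may depend on the law, but not on the policy or on $x_0$.
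  \end{itemize}
\end{theorem}
\begin{proof}
  Let $\kappa(s)=s^{2\nu-2}\rho^{2s}$ for $s\ge1$, so that
  $\kappa(s+1)\ge\rho^2\kappa(s)$. By the Jordan form,
  $\norm{A^{s-1}}^2/\kappa(s)$ lies between two positive constants.
  Let $s_B$ be the least integer with $\kappa(s_B)\ge B\log B$. Taking
  logarithms gives $s_B=\Lambda(B)+O(1)$.

  \emph{Claim (a).} For every $j\ge0$,
  \begin{equation*}
    \sum_{s\ge0}\norm{\Phi_s(j)}^2
    \le\sum_{s<j}\norm{A^s}^2+\frac{\norm{A^j}^2}{1-\abar^2}
    \le C\kappa(j+1).
  \end{equation*}
  For integer $D$, \eqref{eq:d} and~\eqref{eq:BD} then give, with
  constants independent of $D$,
  \begin{equation*}
    B_D\le\frac Cm\Big(\sum_{s<D}\kappa(s)
    +\sum_{j\ge0}q^j\kappa(D+j)\Big)\le C\,\frac{\kappa(D)}{D}.
  \end{equation*}
  Here we used $m\ge D$,
  $\kappa(D+j)\le\kappa(D)(1+j)^{2\nu-2}\rho^{2j}$, and $q\rho^2<1$.
  Take $D=s_B-1-j_0$ for a fixed integer $j_0\ge0$. Then
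  $\kappa(D)\le\rho^{-2j_0}B\log B$, and $D\ge\log B/(4\log\rho)$ for
  large $B$. So $B_D\le B$ if $j_0$ is large enough.
  Theorem~\ref{thm:main}(a) applies, and
  Proposition~\ref{prop:fraction} gives $1/(p\Fc)\ge m\ge D$.

  \emph{Claim (b).} Since $\xhat_k=\Abar^{k-R_k}x_{R_k}$, we have
  $\norm{e_k}^2\le2\sum_{j=0}^kc^{2(k-j)}\norm{x_j}^2$. Put
  $y^2=B\log B$. By~\eqref{eq:objective} and Markov's inequality,
  \begin{equation}\label{eq:large-error}
    \limsup_{k\to\infty}\Prob(\norm{e_k}>y)
    \le\frac{2}{(1-c^2)\log B}.
  \end{equation}
  On $\{R_k=\ell\}$, the error $e_k$ equals
  $\sum_{i=\ell}^{k-1}A^{k-1-i}v_i$. This sum has the law of
  $U_{k-\ell}$ and is independent of $r_\ell$. Hence
  \begin{equation*}
    \Prob(\norm{e_k}\le y)
    \le\sum_{\ell=0}^{k-1}\E[r_\ell]\,\Prob(\norm{U_{k-\ell}}\le y).
  \end{equation*}
  For $j\ge0$, Lemma~\ref{lem:smallball} gives
  $\Prob(\norm{U_{s_B+j}}\le y)\le C\rho^{-\alpha j}$. Therefore
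  $\sum_{s\ge1}\Prob(\norm{U_s}\le y)\le s_B+C$. Since
  $\E[r_\ell]=p\,\E[t_\ell]$ for $\ell\ge1$, we obtain
  \begin{equation*}
    \sum_{k=1}^K\Prob(\norm{e_k}\le y)
    \le\Big(1+p\sum_{\ell=1}^K\E[t_\ell]\Big)(s_B+C).
  \end{equation*}
  Divide by $K$, let $K\to\infty$, and use~\eqref{eq:large-error} to
  get $1-C/\log B\le p\Fc\,(s_B+C)$. Because $s_B=O(\log B)$, this
  yields $1/(p\Fc)\le s_B+C$ for large $B$.
\end{proof}

\begin{remark}\longthmtitle{Role of the stationary clock}
  The quantity $1/(p\Fc)$ is the number of time steps per reception.
  In the scalar case, $\Gc(N)<0$ forces $\Mbar(a^{2N}-1)<B$. The bound
  stated in~\cite{TFC} therefore certifies at most
  $\log B/(2\log a)+O(1)$ steps per reception, which falls short of
  the optimum by a term of order $\log\log B$. The random start
  in~\eqref{eq:clock} recovers this term, because it makes each fixed
  time unlikely to fall near the end of a long silence.
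\end{remark}

\section{Extension to channels with memory}\label{sec:memory}

In this section, the hypothesis $q\rho^2<1$ is replaced by its
counterpart for each channel. First let $(\xi_k)$ be any binary
process independent of the noise. We assume only that the delays
$d_i^*$ in~\eqref{eq:dstar} satisfy
$\Prob(d_i^*\ge j)\le C\bar q^{\,j}$ for all $i,j$, where
$\bar q\rho^2<1$. For a finite Markov channel with row-stochastic
transition matrix $P$ and diagonal matrix $Z$ of drop probabilities,
this holds if $\rho(ZP)\rho^2<1$. Define
\begin{equation}\label{eq:Bxi}
  B^\xi\triangleq\sup_{k\ge1}
  \frac{\sum_{i=1}^k\E\varphi_{k-i}(d_i^*)}{1-\theta_k},\qquad
  \Gamma\triangleq\sup_{k\ge2}\sum_{\ell=1}^{k-1}
  \big(\E\norm{\Psi_{k-\ell}(1+d_{\ell+1}^*)}^2\big)^{1/2}.
\end{equation}
Both are finite by the estimate~\eqref{eq:decay}, and
$\Gamma\ge\norm{A-\Abar}>0$.

\begin{theorem}\longthmtitle{Optimal condition under correlated
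    drops}\label{thm:correlated}
  Let $B\ge B^\xi$, $\mu=(\theta+(1-\theta)B^\xi/B)^{1/2}$, and
  $\eta=(1-\mu)\sqrt B/\Gamma$. The policy that transmits exactly when
  $\norm{e_k}>\eta$ satisfies~\eqref{eq:objective} for every
  admissible law and every $x_0$. If~\eqref{eq:monotone} holds, then
  no $B<B^\xi$ is achievable.
\end{theorem}
\begin{proof}
  Let $x^0$ be the state under constant transmission. Its delays
  $d_i^*$ are independent of the noise. As in
  Lemma~\ref{lem:nominal},
  \begin{equation*}
    \E\norm{x_k^0}^2\le\theta_kb_k+(1-\theta_k)B^\xi\le\mu^2b_k .
  \end{equation*}
  The identities~\eqref{eq:hybrid}, with every time open, are pathwise
  and hold for any triggering rule. Telescoping them gives
  \begin{equation*}
    x_k=x_k^0+\sum_{\ell=1}^{k-1}\xi_\ell(1-t_\ell)\,
    \Psi_{k-\ell}(1+d_{\ell+1}^*)\,e_\ell .
  \end{equation*}
  Since $(1-t_\ell)\norm{e_\ell}\le\eta$, Minkowski's inequality
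  yields
  $(\E\norm{x_k}^2)^{1/2}\le\mu\sqrt{b_k}+\eta\Gamma\le\sqrt{b_k}$.
  The proof of Theorem~\ref{thm:main}(b) uses the law of $\xi$ only to
  identify $\sum_i\E\varphi_{k-i}(d_i^*)$ with $V_k$, so it also gives
  the converse.
\end{proof}

The threshold $\eta$ is positive whenever $B>B^\xi$, and the policy
needs no observation of the channel state.

Next consider the action-dependent model of~\cite{BT21}. The channel
state has a given initial law, and moves according to $P_1$ after a
transmission and according to $P_0$ otherwise. Given the current
state and action, the drop and the transition are drawn independently
of each other, of the past, and of the noise. We assume
$\rho(ZP_1)\rho^2<1$, which for scalar plants is the spectral
condition of~\cite{BT21}.

For an integer $D\ge1$, let the nominal policy transmit exactly when
$k-R_k\ge D$. Define $\tilde B_D$ like $B^\xi$ in~\eqref{eq:Bxi}, with
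the delays of this policy in place of $d_i^*$. Let
$\tilde\Delta_{k,s}$ be the increase in the conditional mean of
$\norm{x_{k+s}}^2$, given the sensor's information at $k$, caused by
choosing $t_k=0$ instead of $t_k=1$ when the nominal rule is used
afterwards. Fix $\lambda\in(\theta,1)$. The event-triggered policy
follows the nominal rule, except that it also stays silent if it has
not transmitted since $R_k$ and
\begin{equation}\label{eq:action-rule}
  \tilde\Delta_{k,s}\le(1-\lambda)\lambda^{s-1}(B-\tilde B_D)
  \qquad\text{for all }s\ge1 .
\end{equation}

\begin{proposition}\longthmtitle{Action-dependent Markov
    channels}\label{prop:action}
  The constant $\tilde B_D$ is finite. If $B\ge\tilde B_D$, then this
  policy satisfies~\eqref{eq:objective} for every admissible law and
  every $x_0$. Moreover, $\Fc\le T/(T+D-1)$, where $T$ is the largest
  row sum of $(I-ZP_1)^{-1}$.
\end{proposition}
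\begin{proof}
  From any channel state, $j$ consecutive transmissions all fail with
  probability equal to a row sum of $(ZP_1)^j$. Hence the nominal
  delays satisfy $\Prob(d_i\ge j)\le C\bar q^{\,j}$ for some $\bar q$
  with $\bar q\rho^2<1$, and $\tilde B_D<\infty$ by~\eqref{eq:decay}.
  These delays are independent of the noise, so the bound
  in~\eqref{eq:nominal} holds with $\tilde B_D$.

  Define $\Tc^\ell$ and the cancellation event $\Sc_\ell$ as in the
  proof of Theorem~\ref{thm:main}, using the present rules.
  Conditioning on the sensor's information at $\ell$ shows that the
  left side of~\eqref{eq:step} equals
  $\E[\mathbf{1}_{\Sc_\ell}\tilde\Delta_{\ell,k-\ell}]$.
  By~\eqref{eq:action-rule}, the same summation
  gives~\eqref{eq:main}.

  Transmissions occur in runs that end with a reception. Each run has
  conditional mean length at most $T$ and follows at least $D-1$
  silent steps. If $N_K$ runs start by time $K$, then
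  $\sum_{k\le K}\E[t_k]\le T\,\E N_K$ and
  $\sum_{k\le K}\E[t_k]+(D-1)\E N_K\le K$. Eliminating $\E N_K$
  completes the proof.
\end{proof}

We do not claim that $\tilde B_D$ is optimal, since in this model
silence can improve the channel.

\section{Numerical examples}

We evaluate the critical bounds for the two examples of~\cite{TFC}.
The values come from the formulas above and involve no simulation. The
terms $w_s=\E\varphi_s(d)$ of $V_k$ satisfy $w_0=M$ and
\begin{equation}\label{eq:recursion}
  w_{s+1}\le\abar^2w_s+M(a^2-\abar^2)a^{2s}\,\Prob(d>s),
\end{equation}
with equality for scalar plants.

\subsubsection*{Scalar system}

Let $a=1.05$, $\abar=0.931$, $c=0.98$, $p=0.6$, and $M=1$. The
hypotheses of~\cite{TFC} require $B>12.92$. The least achievable bound
is $B_1\approx10.73$, with the supremum in~\eqref{eq:B1} attained at
$k=4$. For the value $B=15.5$ used in~\cite{TFC}, the bound on the
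transmission fraction given there is $1/2.2\approx0.45$. Here
$B_6\approx14.93$, so $\ETP$ with $D=6$ guarantees $\Fc\le0.25$ for
every admissible law. This is a comparison of guarantees: the
fraction observed in the Gaussian simulations of~\cite{TFC} is below
both values.

\subsubsection*{Vector system}

Let $p=0.8$, $c=0.98$, and
\begin{equation*}
  A=\begin{bmatrix}0.8&0.5\\-0.5&1\end{bmatrix},\quad
  \Abar=\begin{bmatrix}0.931&0\\0&-0.882\end{bmatrix},\quad
  \Sigma=\begin{bmatrix}0.1&0.05\\0.05&0.1\end{bmatrix}.
\end{equation*}
The hypotheses of~\cite{TFC} require $B>2.44$. For $D=1$ we have
$w_0=0.2$, $w_1\approx0.172$, $\theta=0.9025$, and $a^2\approx1.276$.
Induction from $s=1$ using~\eqref{eq:recursion} gives
$w_s\le\theta^sw_0$ for all $s$. Hence
$B_1=M/(1-\theta)\approx2.05$. By Remark~\ref{rem:scope}, this value
is optimal for each admissible noise law.

\section{Conclusions}

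We have identified the least ultimate bound that can be guaranteed at
a prescribed rate when only the noise covariance is specified. The
characterization covers scalar plants and vector plants
satisfying~\eqref{eq:monotone}, under independent or correlated drops.
The bound is attained by event-triggered policies that account for the
effect of each silence on all later times. Under independent drops,
the number of time steps per reception is within an additive constant
of the optimum for large $B$, in any dimension. It remains open to
find the least bound for a specified noise law, for general vector
plants, and for action-dependent channels.

\section*{Appendix: Glossary of symbols}

\begin{itemize}
\item $a,\abar,\rho$: norms of $A$ and $\Abar$, and spectral radius of
  $A$
\item $\theta,\theta_k$: the ratios $\abar^2/c^2$ and
  $\norm{\Abar^k}^2/c^{2k}$
\item $t_k,\xi_k,r_k$: transmission, channel, and reception indicators
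\item $z_k,\tau,m,d$: clock, gap between ticks, its mean, and delay to
  the next tick
\item $\Phi_s(j)$: effect after $s$ steps of a disturbance reported
  with delay $j$
\item $V_k,B_D$: noise contribution to the nominal second moment, and
  critical bound
\item $\Delta_s,G$: effect of a cancellation after $s$ steps, and
  look-ahead function
\item $\Fc$: transmission fraction
\end{itemize}

\end{document}
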